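\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\kappa^*}
\newcommand{\nk}{n_\kappa}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}

\begin{document}

\title{SLE Moments, Reversibility and Duality:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyt\"ol\"a and Kemppainen used the Virasoro algebra to show that polynomial
expected values of the Loewner map obey SLE reversibility and duality.
We prove their result with It\^o's formula, Bessel processes and linear
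algebra. The proof covers rational $\kappa$ too. It also shows that, for a
polynomial of degree $n$, the two expected values in the duality statement
both exist exactly when $\kappa<8/(n+1)$.
\end{abstract}

\section{Introduction}

A Schramm-Loewner Evolution (SLE) describes an interface of a critical planar
model by growing it from one end. Two symmetries of such interfaces are hard to
see in this description. Reversibility says that it does not matter from which
end the curve is grown. Duality says that for $\kappa<4$ the outer boundary of
an SLE${}_{16/\kappa}$ is a variant of SLE${}_\kappa$. Precise forms of duality
were proposed by Dub\'edat \cite{D05,D07}.

Kyt\"ol\"a and Kemppainen \cite{KK} tested both symmetries on the Laurent
coefficients of the final Loewner map. Their main result, Corollary~1 of
\cite{KK}, concerns a monomial of degree $n$ in these coefficients and
irrational $\kappa$. Its expected value exists and is reversible if
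$\kappa<8/(n+1)$, and it obeys duality whenever it exists for both processes.
Their argument uses the Virasoro action on local martingales \cite{BB,K} and the
Feigin--Fuchs description of Verma modules. Kemppainen \cite{Kem} found a
recursion for the moments in the reversibility problem, but did not derive
reversibility from it.

Both symmetries are now known as identities in law, which say more than any
statement about moments. Zhan \cite{Z08,Z08b,Z10} and Dub\'edat \cite{D09}
proved them by passing to a limit in couplings of two curves, and Lawler and
Yearwood \cite{LY} gave a variant for reversibility. Miller and Sheffield
\cite{MS,MS2} used flow lines of the free field. The shortest route to
reversibility that we know is that of Xie \cite{X}, which follows work of
Baverez and Jego \cite{BJ} and Cai \cite{C}. It combines the Brownian loop
measure, the restriction property of SLE${}_\kappa(\rho)$, an auxiliary measure
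on SLE arcs and coefficient bounds for univalent functions.

This note proves the result of \cite{KK} without representation theory,
couplings or restriction, and without using the SLE trace. There are three
steps. Optional stopping and a dimension count show that every polynomial of low
degree is the final value of an explicit martingale. For reversibility, one
commutator shows that this martingale also serves the reversed process. For
duality, it serves the first piece of the dual process by construction, and a
single integral continues it through the second piece. We then show that
polynomials of higher degree are not integrable. Each theorem is stated at the
end of the argument that proves it.

Several ingredients are borrowed. The local martingales of
Section~\ref{sec:mart} are the Wick polynomials of the SLE--free field
correspondence \cite{D09b,KM,MS}, and appear in Fock space form in \cite{K}. The
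commutator is Dub\'edat's \cite{D07}. The integral in Section~\ref{sec:dual} is
suggested by conditioning a hull on its extreme boundary point, as in
\cite{D09,Z10}. Integrability in the reversibility problem was proved in
\cite{K}. We verify all of these below. What we add is the way they are
combined, and the range of integrability for duality.

\section{Schramm-Loewner Evolutions}\label{sec:sle}

Throughout, $0<\kappa<4$, $\ks=16/\kappa$ and
$\nk=8/\kappa-1=\ks/2-1$. Thus $n<\nk$ means $\kappa<8/(n+1)$.

An SLE${}_{\kappa_0}(\rho_1,\dots,\rho_N)$ with driving point $Y^0$ and force
points $Y^1,\dots,Y^N$ is defined by
\[
\ud g_t(z)=\frac{2\,\ud t}{g_t(z)-Y^0_t},\quad
\ud Y^j_t=\frac{2\,\ud t}{Y^j_t-Y^0_t},\quad
\ud Y^0_t=\sqrt{\kappa_0}\,\ud B_t+\sum_{j\ge1}\frac{\rho_j\,\ud t}{Y^0_t-Y^j_t}.
\]
With instantaneous reflection at collisions, these equations hold in integrated
form and define a unique continuous strong Markov process. It runs until the
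weights of the points that collide with $Y^0$ from one side add up to $-2$ or
less \cite[Section~2.2]{MS}.

We regard $g_t$ as a formal series $f(z)=z+\sum_{k\ge2}f_kz^{1-k}$, and write
$P(g_t)$ for a polynomial $P$ evaluated at its coefficients. Any initial series
is allowed, and the default is $g_0=\id$. The variable $f_k$ (called $f_{-k}$ in
\cite{KK}) has degree $k$, and each marked point has degree $1$. Let $\Lambda_y$
be the derivation in the variables $f_k$ given by $\Lambda_yf(z)=2/(f(z)-y)$.
The generator of the process is
\[
\frac{\kappa_0}{2}\partial_{y_0}^2
+\sum_{j\ge1}\frac{\rho_j\partial_{y_0}-2\partial_{y_j}}{y_0-y_j}+\Lambda_{y_0}.
\]
It lowers degrees by two, and a polynomial that it annihilates is a local
martingale.

Define the \emph{size} of a process with lifetime $\tau$ as
$\Sigma=\sqrt\tau+\sup_{j,t}|Y^j_t|$. Since $\Lambda_yf_k$ has degree $k-2$,
induction on $k$ bounds the $k$th coefficient of $g_t$ by $C_k(1+\Sigma)^k$.
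Hence
\begin{equation}\label{eq:dom}
\text{a polynomial of degree at most $n$ stays bounded by } C(1+\Sigma)^n .
\end{equation}
If $\EX\Sigma^n<\infty$, a local martingale with this bound is closable, so its
initial value is the mean of its final value.

Call an SLE${}_\kappa(\rho_1,\dots,\rho_N)$ \emph{one-sided} if
$Y^N_0<\dots<Y^1_0<Y^0_0$, or the mirror image of this, and
\[
\rho_1+\dots+\rho_j>-2\quad(j<N),\qquad \rho_1+\dots+\rho_N=\kappa-6 .
\]
It ends when all its points collide. To estimate its size, take the first
ordering and put $d_j=Y^0-Y^j$, $\rho^\pm=\max(\pm\rho,0)$ and
\[
D=d_N+\tfrac12\sum_j\rho_j^+\,(Y^j-Y^N)\ \ge\ d_N .
\]
The martingale part of $D$ is $\sqrt\kappa B$. As $d_j\le d_N$, its drift is
\[
\frac{2+\sum_j\rho_j^+}{d_N}-\sum_j\frac{\rho_j^-}{d_j}
\ \le\ \frac{\kappa-4}{d_N}\ \le\ \frac{\kappa-4}{D}.
\]
By the second bound, $D/\sqrt\kappa$ stays below a Bessel process of dimension
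$3-8/\kappa$. The time at which that process hits zero is a constant divided by
a gamma variable of shape $\nk/2$ \cite{GY}. So $\EX\tau^{n/2}<\infty$ for
$n<\nk$. By the first bound,
\[
D_t+\tfrac{4-\kappa}{2}\,(Y^N_0-Y^N_t)\le D_0+\sqrt\kappa B_t .
\]
Both terms on the left are nonnegative, and all points lie within $D$ of $Y^N$.
The Burkholder--Davis--Gundy inequality now gives
\begin{equation}\label{eq:size}
\EX\Sigma^n<\infty\qquad\text{for every one-sided SLE${}_\kappa$ and every } n<\nk .
\end{equation}

\section{A local martingale for every polynomial}\label{sec:mart}

Give the points $y_0,\dots,y_N$ real \emph{charges} $q_0,\dots,q_N$ with sum
$q=\kappa/2-2$. Define polynomials $H_k$ and $C_{kl}$, of degrees $k$ and $k+l$,
by
\begin{align*}
H(z)&=\sum_jq_j\log\frac{f(z)-y_j}{z}+\Big(1-\frac\kappa4\Big)\log f'(z)
   =\sum_{k\ge1}H_kz^{-k},\\
C(z,w)&=\log\frac{f(z)-f(w)}{z-w}=\sum_{k,l\ge1}C_{kl}z^{-k}w^{-l}.
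\end{align*}
Suppose that $q_0$ is $1$ or $-\kappa/4$, and run the SLE from $y_0$ with
\begin{equation}\label{eq:charges}
\kappa_0=\kappa/q_0^2,\qquad \rho_j=2q_j/q_0 .
\end{equation}
So $\kappa_0=\kappa$ in the first case and $\kappa_0=\ks$ in the second. With
$\zeta(z)=f(z)-y_0$, the drift of $H(z)$ is
\[
\frac{q_0(2-\kappa_0/2)-(2-\kappa/2)}{\zeta(z)^2}
+\sum_{j\ge1}\frac{2q_j-q_0\rho_j}{(y_0-y_j)\,\zeta(z)}=0 .
\]
Therefore
\[
\ud H(z)=\mp\frac{\sqrt\kappa\,\ud B}{\zeta(z)},\qquad
\ud C(z,w)=-\frac{2\,\ud t}{\zeta(z)\zeta(w)},\qquad
\ud\langle H_k,H_l\rangle=-\frac\kappa2\,\ud C_{kl}.
\]
For a polynomial $Q$ in variables $h_1,h_2,\dots$, where $h_k$ has degree $k$,
put
\[
\vphi_Q=\exp\Big(\frac\kappa4\sum_{k,l}C_{kl}\,\partial_{h_k}\partial_{h_l}\Big)Q\,\Big|_{h=H}.
\]
The sum is finite and $\deg\vphi_Q\le\deg Q$. In It\^o's formula for $\vphi_Q$
the terms with $\ud\langle H_k,H_l\rangle$ cancel those with $\ud C_{kl}$. So the
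generator annihilates $\vphi_Q$. Since $\vphi_Q$ does not single out a driving
point, this holds for the process \eqref{eq:charges} started from \emph{any}
point of charge $1$ or $-\kappa/4$.

Let $TQ$ be the polynomial in $x,f_2,f_3,\dots$ obtained from $\vphi_Q$ by
setting all points equal to $x$. It depends on the charges only through their
sum, which is fixed. Let $1\le n<\nk$. We claim that $T$ is injective on
polynomials of degree at most $n$.

Suppose that $TQ=0$. Choose a one-sided SLE${}_\kappa$ with $n$ force points of
nonzero weight, for example with $\rho_j=-1/n$ for $j<n$. Its charges $q_0=1$,
$q_j=\rho_j/2$ have sum $q$. The final value of $\vphi_Q$ is zero, so by
\eqref{eq:dom} and \eqref{eq:size} its initial value is zero. At $f=\id$ we have
$C=0$, so $Q$ vanishes at the point
\[
h_k=-\frac1k\sum_jq_jy_j^k,\qquad k=1,\dots,n,
\]
whenever $y_n<\dots<y_0$. The Jacobian with respect to $y_1,\dots,y_n$ is a
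nonzero multiple of a Vandermonde determinant. Thus $Q$ vanishes on an open set,
and $Q=0$.

Both lists $h_1,h_2,h_3,\dots$ and $x,f_2,f_3,\dots$ have one variable in each
degree. So $T$ maps a finite dimensional space injectively into one of the same
dimension, and it is onto.

\begin{thm}\label{thm:mart}
Let $P(x,f)$ be a polynomial of degree at most $n$, where $1\le n<\nk$. For any
charges with sum $\kappa/2-2$ there is a polynomial $\vphi$ of degree at most
$n$ that equals $P$ when all points are at $x$, and is annihilated by the
generator of the process \eqref{eq:charges} started from any point of charge $1$
or $-\kappa/4$.
\end{thm}

\section{Setup and Proof for Reversibility}\label{sec:rev}

Fix $X_0<Y_0$. Chordal SLE${}_\kappa$ from $X_0$ to $Y_0$ is the
SLE${}_\kappa(\kappa-6)$ driven at $x$ with force point $y$. The reversed
process exchanges the roles of $x$ and $y$. Both are one-sided. Denote their
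final maps by $g^+,g^-$ and their generators by $A^+,A^-$. In the coordinates
$m=(x+y)/2$ and $\ell=y-x$,
\[
A^+=\sS-\tfrac12\partial_m\sE+\Lambda_x,\qquad
A^-=\sS+\tfrac12\partial_m\sE+\Lambda_y,
\]
where
\[
\sS=\frac\kappa2\partial_\ell^2+\frac{\kappa-4}{\ell}\partial_\ell+\frac\kappa8\partial_m^2,
\qquad \sE=\kappa\partial_\ell+\frac{\kappa-8}{\ell}.
\]
As an example, both generators annihilate $f_2+2\ell^2/(8-3\kappa)$. So for
$\kappa<8/3$ both hulls have mean capacity $2(Y_0-X_0)^2/(8-3\kappa)$.

The general case rests on Dub\'edat's relation
\begin{equation}\label{eq:comm}
[A^+,A^-]=4\ell^{-2}(A^--A^+).
\end{equation}
The terms without $\Lambda$ satisfy it because $[\sS,\sE]=4\ell^{-2}\sE$. The
remaining terms on the left form the derivation
$\frac2\ell(\partial_x\Lambda_x+\partial_y\Lambda_y)+[\Lambda_x,\Lambda_y]$. Put
$\lambda=1/(f-x)$ and $\mu=1/(f-y)$, so that $\mu-\lambda=\ell\lambda\mu$. This
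derivation sends $f$ to
\[
\frac4\ell(\lambda^2+\mu^2)-4\lambda\mu(\mu-\lambda)
=\frac{8\lambda\mu}{\ell}=\frac4{\ell^2}(\Lambda_y-\Lambda_x)f ,
\]
which proves \eqref{eq:comm}.

Let $P(f)$ have degree $n<\nk$. Theorem~\ref{thm:mart}, with charge $1$ at $x$
and $\kappa/2-3$ at $y$, gives a polynomial $\vphi=P+\ell\vphi_1+O(\ell^2)$ with
$A^+\vphi=0$. The coefficient of $\ell^{-1}$ in this equation is
$(\kappa-4)\vphi_1$, so $\vphi_1=0$. Hence $\psi=A^-\vphi$ has no pole, and is a
polynomial of degree at most $n-2$. By \eqref{eq:comm},
\[
(A^+-4\ell^{-2})\,\psi=(A^--4\ell^{-2})\,A^+\vphi=0 .
\]
If $\psi\ne0$, let $\ell^k\psi_k(m,f)$ be its lowest term in $\ell$. The
coefficient of $\ell^{k-2}$ on the left is
\[
\Big(\frac\kappa2k(k-1)+(\kappa-4)k-4\Big)\psi_k=\tfrac12(k+1)(\kappa k-8)\,\psi_k .
\]
This is not zero, because $0\le k<8/\kappa$. So $A^-\vphi=0$, and $\vphi$ is a
local martingale for both processes. It is closable by \eqref{eq:dom} and
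\eqref{eq:size}.

\begin{thm}\label{thm:rev}
Let $P(f)$ have degree $n$ and let $\kappa<8/(n+1)$. Then $P(g^+)$ and $P(g^-)$
are integrable, and $\EX P(g^+)=\EX P(g^-)=\vphi(X_0,Y_0;\id)$.
\end{thm}

\section{Setup and Proof for Duality}\label{sec:dual}

Fix $U_0<Y_0<V_0<X_0$. The processes compared in \cite{KK} have the following
weights, which come from a single set of charges by \eqref{eq:charges}.
\[
\begin{array}{l|cccc}
 & u & y & v & x\\ \hline
\text{charge} & \kappa/4-2 & -\kappa/4 & \kappa/2-1 & 1\\
\text{SLE${}_\kappa$ from $x$} & \kappa/2-4 & -\kappa/2 & \kappa-2 & \\
\text{SLE${}_{\ks}$ from $y$} & \ks-2 & & \ks/2-4 & -\ks/2
\end{array}
\]
The SLE${}_\kappa$ is one-sided. Call its final map $g$.

The SLE${}_{\ks}$ in the table is the first piece of the dual process. It runs
until the time $\tau^*$ when $Y$, $V$ and $X$ collide. It does not hit $U$: the
gap $V-U$ increases, so near zero $(Y-U)/\sqrt{\ks}$ is a three dimensional
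Bessel process with a bounded extra drift. The second piece continues from $Y$
as an SLE${}_{\ks}(-2,\ks-4)$. Its force points are $U$ and a point $W$ started
immediately to the right of $Y$. It ends when $Y$ meets $U$. Call the final map
$g^*$.

Let $L$ be $X-U$ in the first piece and $W-U$ in the second. The outer points
move apart, and $\ud(L^2)\ge16\,\ud t$. So the size of the dual process is at
most $C(1+L_{\mathrm{end}})$, where $L_{\mathrm{end}}=\sup_tL_t$. In the second
piece put $a=Y-U$, $b=W-Y$ and $\eta=b/L$. Then
\begin{equation}\label{eq:second}
\ud a=\sqrt{\ks}\,\ud B-\frac{\ks-4}{b}\,\ud t,\quad
\ud L=\frac{2L}{ab}\,\ud t,\quad
\ud\eta=-\frac{\sqrt{\ks}}{L}\,\ud B+\frac{\ks-2}{\eta L^2}\,\ud t .
\end{equation}
In the clock $\ud\theta=\ud t/L^2$, the process $\eta/\sqrt{\ks}$ is a Bessel
process of dimension $2+\beta$, where $\beta=1-4/\ks\in(0,1)$. So $\eta$ starts
at $0$, does not return there, and is stopped at $1$.

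Let $P(f)$ have degree $n$, with $2\le n<\nk$, and take $\vphi(u,y,v,x;f)$ from
Theorem~\ref{thm:mart}. It is a closable martingale for the SLE${}_\kappa$ and a
local martingale for the first piece. It remains to bound the size of the dual
process and to continue $\vphi$ through the second piece.

\paragraph{Size of the first piece.}
Start the SLE${}_\kappa$ from any $u<y<v<x$ and any series $f$, and let $\xi\le
u$ be the point where its marked points finally collide. The closable martingale
$-H_1=\sum_j q_jy_j$ gives
\[
\Big(2-\frac\kappa2\Big)\EX[u-\xi]
=(x-v)+\frac\kappa2(v-y)+\frac\kappa4(y-u)\ \ge\ \frac\kappa4(x-u).
\]
Let $\vphi^\circ$ be the polynomial that Theorem~\ref{thm:mart} assigns to
$(U_0-x)^n$. For $u\le U_0$, optional stopping and Jensen's inequality give
\[
\vphi^\circ(u,y,v,x;f)=\EX(U_0-\xi)^n\ \ge\ (\kappa/8)^n(x-u)^n .
\]
Along the first piece, $\vphi^\circ$ is therefore a local martingale that
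dominates $(\kappa L/8)^n$. By Fatou's lemma $\EX L_{\tau^*}^n<\infty$.

\paragraph{Size of the second piece.}
By \eqref{eq:second}, the drift of $a^\alpha L^{p-\alpha}$ is
\begin{equation}\label{eq:drift}
-a^\alpha L^{p-\alpha}
\Big(\frac{\ks\alpha(1-\alpha)}{2a^2}+\frac{\alpha(\ks-2)-2p}{ab}\Big).
\end{equation}
For $1\le p<\nk$, choose $\alpha<1$ with $\alpha(\ks-2)>2p$. The bracket is then
at least $cL/(a^2b)$ with $c>0$, so the drift is at most $-cL^p/(ab)$. Since
$\ud(L^p)=2pL^p\,\ud t/(ab)$, the process $a^\alpha L^{p-\alpha}+cL^p/2p$ is a
nonnegative local supermartingale. Started from any state $(\eta,L)$, the second
piece thus satisfies
\begin{equation}\label{eq:growth}
\EX L_{\mathrm{end}}^p\le L^p\big(1+C(1-\eta)^\alpha\big).
\end{equation}
With $p=1$, this shows that the second piece ends in finite time for every
$\kappa<4$. With $p=n$, it shows that the whole dual process has
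$\EX\Sigma^n<\infty$.

\paragraph{Continuing the martingale.}
Put $F(u,y,w)=\vphi(u,y,w,w;f)$ and
$r(u,y,w)=\big((w-y)/(w-u)\big)^\beta$, and let $r_w=\partial_wr$. Define
\begin{equation}\label{eq:glue}
\tilde\vphi=\frac{\Phi}{r},\qquad
\Phi(u,y,w)=\int_y^wr_w(u,y,s)\,F(u,y,s)\,\ud s .
\end{equation}
This is an average of $F(u,y,s)$ over $s\in[y,w]$, so it obeys the bound
\eqref{eq:dom}. As $w\to y$ it tends to $\vphi(u,y,y,y;f)$, so it matches $\vphi$
at time $\tau^*$. As $y-u\to0$ with $w-y$ bounded below, the averaging measure
concentrates at $s=y$. So the final value of $\tilde\vphi$ is $P(g^*)$.

To see that $\tilde\vphi$ has no drift, let
\[
\sA=\frac{\ks}{2}\partial_y^2-\frac2a(\partial_y+\partial_u)+\frac2b\partial_w+\Lambda_y .
\]
Differentiation gives $\sA r=0$ and $\partial_w\sA=(\sA-2b^{-2})\partial_w$.
Hence $(\sA-2b^{-2})r_w=0$. Since $r_w=\beta ab^{\beta-1}L^{-\beta-1}$, we obtain
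the operator identities
\[
r^{-1}\sA\,r=\sA-\frac{\ks-4}{b}\,\partial_y,\qquad
r_w^{-1}(\sA-2b^{-2})\,r_w=\sA+\Big(\frac{\ks}{a}+\frac4b\Big)\partial_y .
\]
The first operator is the generator of the second piece. The other is the
generator of the first piece restricted to $v=x=w$, so it annihilates $F$.
Therefore
\[
\partial_w\sA\Phi=(\sA-2b^{-2})(r_wF)=0 .
\]
The substitution $s=y+tb$ shows that $\Phi$ is $b^\beta$ times a function
analytic at $b=0$. So $\sA\Phi$ is $b^{\beta-2}$ times such a function. It does
not depend on $b$, and $\beta$ is not an integer, so $\sA\Phi=0$. Thus $\vphi$
followed by $\tilde\vphi$ is a continuous local martingale for the dual process.
By the size bounds it is closable.

\begin{thm}\label{thm:dual}
Let $P(f)$ have degree $n$ and let $\kappa<8/(n+1)$. Then $P(g)$ and $P(g^*)$
are integrable, and $\EX P(g)=\EX P(g^*)=\vphi(U_0,Y_0,V_0,X_0;\id)$.
\end{thm}

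\section{No further moments exist}\label{sec:sharp}

The duality statement of \cite{KK} assumes only that the expected values exist.
We show that this forces $n<\nk$. Let $G$ be the final map of the second piece
started from $(u,y,w)=(0,\frac12,1)$ and $f=\id$.

\paragraph{No nonzero polynomial vanishes almost surely at $G$.}
Suppose that $Q(G)=0$ almost surely. From any state with $\eta=\eta_0\in(0,1)$,
and for any $\eps>0$, the process has a positive chance to end before $L$ grows
by a factor $1+\eps$. Indeed, with positive probability $\eta$ reaches
$1-\delta$ within $\theta$-time $\delta^2$ while staying above $\eta_0/2$. As
$\ud\log L=2\,\ud\theta/(\eta(1-\eta))$, this increases $\log L$ by $O(\delta)$.
By \eqref{eq:growth} with $p=1$, the further relative growth has mean
$O(\delta^\alpha)$, and we take $\delta$ small. On the event just described the
remaining time is $O(\eps)$, and so is the change in each coefficient. By the
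Markov property, $Q$ therefore vanishes along the whole path $g_t$.

If a polynomial in $(y,f)$ vanishes along the path, so does its $y$-derivative,
which is the coefficient of $\sqrt{\ks}\,\ud B$. Apply this repeatedly to
$\frac{\ud}{\ud t}Q(g_t)=\Lambda_yQ$. It follows that the coefficient of each
power of $y$ in $\Lambda_yQ$ vanishes along the path. If $f_k$ is the highest
variable in $Q$, the coefficient of $y^{k-2}$ is $2\partial_{f_k}Q$, which is
nonzero and has lower degree. Repeating this, we would reach a nonzero constant
that vanishes. So $Q=0$.

\paragraph{A lower bound.}
On polynomials of degree at most $n$, the function $Q\mapsto\EX|Q(G)|$ is
homogeneous, positive for $Q\ne0$, and lower semicontinuous by Fatou's lemma.
Hence $\EX|Q(G)|\ge c\|Q\|$, where $\|Q\|$ is the largest absolute value of a
coefficient.

Now let $P$ have degree $n\ge\nk$, with top homogeneous part $P_n$. At a
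stopping time $\sigma$ of the second piece with $\eta_\sigma=\frac12$, scaling
gives
\[
g^*=U_\sigma+L_\sigma\,G\big((g_\sigma-U_\sigma)/L_\sigma\big),
\]
where $G$ is independent of the past $\sF_\sigma$. As a polynomial in the
coefficients of $G$, the quantity $P(g^*)$ has top part $L_\sigma^nP_n$. So
$\EX[\,|P(g^*)|\mid\sF_\sigma]\ge cL_\sigma^n$. From $\eta\le\frac12$ the process
surely reaches $\frac12$. From $\eta>\frac12$ it does so with probability
$(\eta^{-\beta}-1)/(2^\beta-1)\ge c(1-\eta)$. Since $L$ increases and
$L\ge X_0-U_0$, every stopping time $\sigma$ of the second piece satisfies
\[
\EX\big[\,|P(g^*)|\bigm|\sF_\sigma\big]\ \ge\ c\,(1-\eta_\sigma)L_\sigma^n
\ \ge\ c'\,a_\sigma L_\sigma^{\nk-1}.
\]
By \eqref{eq:drift} with $\alpha=1$ and $p=\nk$, the process $aL^{\nk-1}$ is a
local martingale. If $P(g^*)$ were integrable, it would be closable. But it
starts at a positive value and ends at zero. So $P(g^*)$ is not integrable.

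Together with Theorems~\ref{thm:rev} and~\ref{thm:dual}, this proves the main
result of \cite{KK} with no condition of irrationality.

\begin{cor}\label{cor:main}
Let $0<\kappa<4$ and let $P(f)$ be a polynomial of degree $n\ge2$, for example
$f_2^{m_2}\cdots f_l^{m_l}$ with $n=\sum_jjm_j$. If $\kappa<8/(n+1)$, then
$\EX P(g^+)$ and $\EX P(g^-)$ exist and are equal. The expected values
$\EX P(g)$ and $\EX P(g^*)$ both exist if and only if $\kappa<8/(n+1)$, and then
they are equal.
\end{cor}

\section{Relation to the Virasoro module $\sM$}

Theorems~1 and~2 of \cite{KK} are phrased in terms of a module $\sM$ spanned by
polynomials $\sL_{-n_1}\cdots\sL_{-n_k}\cdot1$, which are local martingales by
\cite{K}. We have not used this module, but those formulations follow too. With
the constants $\delta_j$ and $\Delta_{ij}$ of \cite{KK}, each $\sL_k$ is an
operator in $f$ alone plus
\[
\sum_j\big(\omega(y_j)\partial_{y_j}+\delta_j\omega'(y_j)\big)
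+\sum_{i<j}\Delta_{ij}\frac{\omega(y_i)-\omega(y_j)}{y_i-y_j},
\]
where $\omega$ is a polynomial whose coefficients depend on $f$. Setting some
points equal gives an operator of the same form. The new $\delta$ is the sum of
all the $\delta$'s and $\Delta$'s within the merged group, and the $\Delta$'s to
each other point add up. At time $\tau^*$, both pieces of the dual process give
two points with $\delta=(8-\kappa)/16$ and $\Delta=(\kappa-8)/8$. At every final
collision, all the constants become zero. So for $\vphi\in\sM$ the glued local
martingale of \cite{KK} is continuous, and all final values are given by one
polynomial $P(f)$.

Our size bounds make all these local martingales closable when
$\deg\vphi<\nk$. By Corollary~\ref{cor:main}, integrability of $P(g^*)$ implies
this inequality if $\deg\vphi=\deg P$. That condition is automatic for
irrational $\kappa$, where $\sM$ is irreducible. It cannot be dropped in
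general: for $\kappa=8/3$ the nonzero quadratic $\sL_{-2}\cdot1$ has $P=0$.

\section{Conclusions}

The moment identities of \cite{KK} follow from a Bessel estimate, a dimension
count, the commutator \eqref{eq:comm} and the integral \eqref{eq:glue}. The
estimate that makes the martingales closable also shows that there are enough of
them, and so it takes the place of the structure theory of Verma modules. For a
given $\kappa$ the argument reaches only finitely many moments, so it does not
reprove the identities in law. Section~\ref{sec:sharp} shows that, for duality,
these are all the moments that exist.

\end{document}
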